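\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{d}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Bb}{\overline{\mathcal{B}}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\partiali}{\partial_{\mathrm{i}}}
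\newcommand{\qcc}{[\partiali \Cc]_{\Xc}}

\begin{document}

\title[Relative hyperbolicity beyond co-compactness]{Relative hyperbolicity in convex real projective geometry beyond co-compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Islam and Zimmer characterized the relatively hyperbolic naive convex co-compact groups by the existence of a family of convex sets which are uniformly isolated and uniformly contain all properly embedded simplices. We remove the co-compactness, the convexity, and the uniformity from their theorem. Our criterion applies to convex projective manifolds with no restriction on the geometry of the ends, and the Bowditch boundary is again a quotient of the ideal boundary. In the co-compact case it says that a finite family of infinite subgroups is a peripheral structure exactly when it is almost malnormal and undistorted and each properly embedded triangle lies in some bounded neighborhood of a coset. We also prove a version with no group action, which is a relative form of Benoist's criterion for Gromov hyperbolicity.
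\end{abstract}

\maketitle

\section{Introduction}

The fundamental group of a finite volume hyperbolic manifold is hyperbolic relative to its cusp subgroups. For a discrete group $\Gamma \leq \Aut(\Omega)$ of automorphisms of a properly convex domain $\Omega \subset \Pb(\Rb^d)$, peripheral subgroups can arise in a second way. The domain may contain properly embedded simplices, which are flats for the Hilbert metric $\dist=\dist_\Omega$, and this happens even when the quotient is compact.

The second phenomenon was analyzed by Islam and Zimmer~\cite{IZ}. Suppose that $(\Omega,\Cc,\Gamma)$ is a \emph{naive convex co-compact triple}, meaning that $\Gamma$ acts co-compactly on the non-empty closed convex set $\Cc \subset \Omega$. Write $\Nc(A,r)$ for the open $r$-neighborhood in $\Cc$ of a set $A$. A collection $\Xc$ of subsets of $\Cc$ is \emph{strongly isolated} if there is a function $I$ with
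\begin{equation}\label{eqn:I}
\diam\big(\Nc(X,r) \cap \Nc(Y,r)\big) \leq I(r)<\infty
\end{equation}
for all $r>0$ and all distinct $X,Y \in \Xc$. It is a \emph{peripheral family} if, in addition, it is $\Gamma$-invariant, its members are closed, unbounded, and convex, and there is one constant $D$ such that each properly embedded simplex in $\Cc$ of dimension at least two lies in $\Nc(X,D)$ for some $X \in \Xc$. The main theorem of~\cite{IZ} states that the relatively hyperbolic structures on $\Gamma$ are given by the stabilizers of peripheral families, and it identifies the Bowditch boundary with a quotient of the ideal boundary of $\Cc$.

In this paper we prove a theorem which covers ends and simplices together, and which has weaker hypotheses already in the co-compact case. We call $\Xc$ \emph{locally finite} if each compact subset of $\Cc$ meets finitely many of its members, and we write $\Gamma_X$ for the stabilizer of $X$.

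\begin{definition}\label{defn:relcc}
Suppose that $\Cc \subset \Omega$ is non-empty, closed, convex, and invariant under a discrete group $\Gamma \leq \Aut(\Omega)$. Let $\Xc$ be a $\Gamma$-invariant, locally finite collection of non-empty subsets of $\Cc$.
\begin{enumerate}
\item $\Gamma$ acts \emph{co-compactly on $\Cc$ relative to $\Xc$} if there is a compact set $K \subset \Cc$ such that each component of $\Cc \setminus \Gamma \cdot K$ lies in one member of $\Xc$ and misses all the others.
\item $\Xc$ is \emph{almost malnormal} if $\Gamma_X \cap \Gamma_Y$ is finite for all distinct $X,Y \in \Xc$.
\item A set $X \subset \Cc$ is \emph{undistorted} if there is $\lambda \geq 1$ such that any $x,y \in X$ are joined by a path in $\Nc(X,\lambda)$ of length at most $\lambda \dist(x,y)+\lambda$.
\end{enumerate}
\end{definition}

Condition (1) is automatic for a naive convex co-compact triple. It also holds when $\Gamma \backslash \Omega$ is the interior of a compact manifold, $\Cc = \Omega$, and $\Xc$ consists of the lifts of collars of the ends.

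For $A \subset \Cc$ let $\partiali A = \overline{A} \cap \partial \Omega$, and let $F_\Omega(x)$ denote the open face of $x \in \overline{\Omega}$. Put
$$
\Lambda_X = \partiali \Cc \cap \bigcup_{x \in \partiali X} F_\Omega(x).
$$
As in~\cite{IZ}, let $\qcc$ be the quotient of $\partiali \Cc$ in which $x \sim y$ when $F_\Omega(x)=F_\Omega(y)$ or when $x,y \in \Lambda_X$ for some $X \in \Xc$. A \emph{properly embedded triangle} is a properly embedded simplex of dimension two.

\begin{theorem}\label{thm:main}
Suppose that $\Gamma$ acts co-compactly on $\Cc$ relative to $\Xc$ and that each $\Gamma_X$ is infinite and finitely generated. Let $\Pc$ consist of the stabilizers of representatives of the (finitely many) orbits in $\Xc$. Then the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is relatively hyperbolic with respect to $\Pc$.
\item $\Xc$ is almost malnormal, its members are undistorted, and each properly embedded triangle in $\Cc$ lies in some bounded neighborhood of some member.
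\item $(\Cc,\dist)$ is relatively hyperbolic with respect to $\Xc$.
\end{enumerate}
Moreover, when these conditions hold there is $R>0$ such that:
\begin{enumerate}[(a)]
\item The convex hull of each $X \in \Xc$ lies in $\Nc(X,R)$. Each properly embedded simplex in $\Cc$ of dimension at least two lies in some $\Nc(X,R)$. Equation~\eqref{eqn:I} holds with $I(r)=R(r+1)$.
\item The Bowditch boundary $\partial(\Gamma,\Pc)$ is equivariantly homeomorphic to $\qcc$.
\item If $F$ is an open face and $\diam_F(F \cap \partiali \Cc) > R$, then $F \cap \partiali \Cc$ lies in some $\Lambda_X$. Each $x \in \Lambda_X$ is within distance $R$ of $F_\Omega(x)\cap\partiali X$ in the Hilbert metric of $F_\Omega(x)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The members of $\Xc$ need not be convex or quasi-convex, and their stabilizers need not act co-compactly on them. The size of the neighborhood in (2) may depend on the triangle. By part (a), the convexity and uniformity in the definition of a peripheral family are consequences of (2).
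\end{remark}

Relative hyperbolicity of non-compact convex projective manifolds has been studied for particular kinds of ends. Cooper--Long--Tillmann~\cite{CLT} treat finite volume manifolds with parabolic ends, Choi~\cite[Section 10.3]{Choi} treats certain radial and totally geodesic ends, and Blayac--Viaggi~\cite{BV} treat ends bounded by cones. Theorem~\ref{thm:main} does not prescribe the holonomy or the shape of an end.

\subsection{Naive convex co-compact groups}

In the co-compact case one can take $\Xc$ to consist of orbits of cosets, so no convex subsets have to be found. A family of subgroups $\{P_i\}$ is \emph{almost malnormal} if $gP_ig^{-1} \cap P_j$ is finite unless $i=j$ and $g \in P_i$. A subgroup is \emph{undistorted} if it is finitely generated and quasi-isometrically embedded.

\begin{corollary}[see Section~\ref{sec:cc}]\label{cor:cc}
Suppose that $(\Omega,\Cc,\Gamma)$ is a naive convex co-compact triple, $p_0 \in \Cc$, and $\Pc$ is a finite family of infinite subgroups. Then $\Gamma$ is relatively hyperbolic with respect to $\Pc$ if and only if
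\begin{enumerate}
\item $\Pc$ is almost malnormal and its members are undistorted, and
\item each properly embedded triangle in $\Cc$ lies in a bounded neighborhood of $gP(p_0)$ for some $g \in \Gamma$ and $P \in \Pc$.
\end{enumerate}
If an infinite family of infinite subgroups satisfies (1) and (2), then $\Gamma$ is relatively hyperbolic with respect to a finite subfamily.
\end{corollary}

The closest earlier criteria all assume convexity. Besides~\cite{IZ}, these are due to Weisman~\cite[Theorem 1.16]{W} for convex co-compact groups, Hindawi--Hruska--Kleiner~\cite{HK} for ${\rm CAT}(0)$ groups, and Genevois~\cite{G} for special groups. We do not determine whether it is enough in (2) to consider subgroups isomorphic to $\Zb^2$. For $\Pc=\emptyset$, that is the flat closing problem for naive convex co-compact groups.

For families of simplices, strong isolation can be relaxed to being closed and discrete in the local Hausdorff topology, that is, to local finiteness~\cite{IZab}. Islam and Zimmer remark in~\cite{IZ} that this seems unlikely for general peripheral subgroups. We show that local finiteness suffices for a much larger class of convex sets. Say that a convex set $X \subset \Cc$ \emph{has no isolated faces} if for each $x \in \partiali X$ there is $y \in \partiali X \setminus F_\Omega(x)$ with $[x,y] \subset \partial \Omega$. Examples include properly embedded simplices, cones, and joins of dimension at least two, and properly embedded symmetric domains of higher rank.

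\begin{theorem}[see Section~\ref{sec:cc}]\label{thm:discrete}
Suppose that $(\Omega,\Cc,\Gamma)$ is a naive convex co-compact triple and $\Xc$ is a $\Gamma$-invariant, locally finite collection of closed unbounded convex subsets of $\Cc$ with no isolated faces. If each properly embedded triangle in $\Cc$ lies in a bounded neighborhood of exactly one member, then $\Xc$ is a peripheral family.
\end{theorem}

The assumption on faces cannot be dropped. For example, take the translates in $\mathbb{H}^2$ of the convex hull of the limit set of a finitely generated, infinite index subgroup of a closed surface group, chosen so that two distinct translates share a line.

\subsection{Hilbert geometries without a group action}

The implication (2) $\Rightarrow$ (3) rests on a statement about arbitrary closed convex sets $\Cc \subset \Omega$. A \emph{closed triangle} is the convex hull $\Delta$ of three points of $\overline{\Cc}$. A point $p \in \Delta \cap \Omega$ is \emph{$L$-deep} if the closed ball $\Bb(p,L)$ misses the three sides of $\Delta$. In this case, for $r \leq L$, we call $\Delta \cap \Bb(p,r)$ an \emph{$(r,L)$-disc}. When $L$ is large, such a disc is close to a disc in a simplex (Lemma~\ref{lem:benzecri}).

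We say that $\Xc$ \emph{coarsely contains the flat discs} if there is $D>0$ with the following property: for each $r$ there is $L \geq r$ such that every $(r,L)$-disc lies in $\Nc(X,D)$ for some $X \in \Xc$.

\begin{theorem}[see Section~\ref{sec:nogroup}]\label{thm:nogroup}
Suppose that $\Cc \subset \Omega$ is closed and convex and $\Xc$ is a collection of non-empty subsets of $\Cc$. Then the following are equivalent:
\begin{enumerate}
\item $(\Cc,\dist)$ is relatively hyperbolic with respect to $\Xc$.
\item $\Xc$ is strongly isolated and coarsely contains the flat discs, and its members are undistorted with a common constant.
\end{enumerate}
\end{theorem}

For $\Cc=\Omega$ and $\Xc=\emptyset$ this is a form of Benoist's criterion~\cite{B}: the Hilbert metric is Gromov hyperbolic exactly when no projective limit of planar sections is a triangle.

\subsection{Outline of the paper and proofs}

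Sections~\ref{sec:prelim} and~\ref{sec:rh} collect background. In Section~\ref{sec:polygons} we use the fact that three points span a plane to show that triangles are thin relative to $\Xc$, in the sense introduced by Hruska~\cite{H}. This needs no convexity of the members. A resulting estimate for quadrilaterals shows, in Section~\ref{sec:qc}, that undistorted members are quasi-convex. Section~\ref{sec:nogroup} proves Theorem~\ref{thm:nogroup}.

Section~\ref{sec:uniform} obtains uniform constants by a compactness argument carried out at all scales at once. Section~\ref{sec:boundary} applies Yaman's criterion to $\qcc$, following the strategy of~\cite{Choi,W,IZ}. Without co-compactness, $\Gamma$ is not quasi-isometric to $\Cc$ via the orbit map, so the implication (1) $\Rightarrow$ (2) needs its own argument. This is given in Section~\ref{sec:converse}. The last two sections assemble the proofs.

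\section{Preliminaries}\label{sec:prelim}

Throughout, $\Cc$ is a closed convex subset of a properly convex domain $\Omega$. Segments are projective segments in $\overline{\Omega}$. Those contained in $\Omega$ are geodesics.

\subsection{Distance estimates}

We use the following standard facts, see~\cite[Section 2]{IZ} and~\cite{dlH}.

\begin{proposition}\label{prop:hilbert}\
\begin{enumerate}
\item If $p_n \to p$ and $q_n \to q$ in $\overline{\Omega}$ and $\dist(p_n,q_n) \leq r$, then $F_\Omega(p)=F_\Omega(q)$ and $\dist_{F_\Omega(p)}(p,q) \leq r$.
\item If $(x,y) \subset \Omega$, $x' \in F_\Omega(x)$, and $y' \in F_\Omega(y)$, then $(x',y') \subset \Omega$. The Hausdorff distance between the two segments is at most
$$\max\big\{\dist_{F_\Omega(x)}(x,x'),\ \dist_{F_\Omega(y)}(y,y')\big\}.$$
In particular, neighborhoods of segments are convex.
\item Every two-dimensional simplex, with its Hilbert metric, is isometric to one fixed normed plane $E$.
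\end{enumerate}
\end{proposition}

\subsection{Height functions}

Let $[a,b] \subset \Omega$ be a non-trivial segment, and extend it to a chord of $\Omega$. Choose linear functionals $f_-,f_+$ which are positive on the cone over $\Omega$ and vanish at the ends of the chord beyond $a$ and $b$ respectively. We call
$$
\beta = \tfrac12 \log (f_-/f_+) + \text{constant}
$$
a \emph{height function} for $[a,b]$. This is the one-dimensional case of the linear projections of~\cite{IZab}. It restricts to arc length on the chord, it is monotone along every segment, and its level sets are hyperplane sections of $\Omega$. It is also $1$-Lipschitz, because $[f_-:f_+]$ maps $\Omega$ projectively into an interval and such maps do not increase Hilbert distances.

The \emph{shadow} of a set $A \subset \Omega$ on $[a,b]$ is $\{p \in [a,b] : \beta(p) \in \beta(A)\}$.

\subsection{Limits of triangles}

\begin{observation}\label{obs:limits}
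Suppose that the vertices of the closed triangles $\Delta_n$ converge to those of $\Delta$, and that $p_n \in \Delta_n$ converges to $p \in \Omega$.
\begin{enumerate}
\item An open subset of $\Cc$ containing $\Delta \cap \Bb(p,r)$ contains $\Delta_n \cap \Bb(p_n,r)$ for large $n$.
\item If $p$ is $L$-deep in $\Delta$, then $p_n$ is $L$-deep in $\Delta_n$ for large $n$.
\item If $p_n$ is $L_n$-deep and $L_n \to \infty$, then $\Delta \cap \Omega$ is a properly embedded triangle in $\Cc$.
\end{enumerate}
\end{observation}

\begin{proof}
The first two parts follow from compactness of closed balls. In (3) the sides of $\Delta$ miss $\Omega$, while $p \in \Delta \cap \Omega$. So $\Delta$ is non-degenerate and its relative interior lies in $\overline{\Cc} \cap \Omega = \Cc$.
\end{proof}

\begin{lemma}\label{lem:benzecri}
For each $r$ there is $L(r) \geq r$ such that every $(r,L(r))$-disc is within Gromov--Hausdorff distance $1$ of the ball of radius $r$ in $E$.
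\end{lemma}

\begin{proof}
Let $p_n$ be $n$-deep in $\Delta_n$, and let $\Pi_n$ be the plane of $\Delta_n$. By Benz\'ecri's compactness theorem~\cite{Bz}, after passing to a subsequence and applying projective maps, $(\Omega \cap \Pi_n,p_n)$ converges to a pointed planar properly convex domain $(\Omega',p')$ and $\Delta_n$ converges to a triangle $\Delta' \subset \overline{\Omega'}$. This triangle contains $p'$ and its sides miss $\Omega'$, so $\Omega'$ is its interior. The Hilbert metrics converge locally uniformly, and the lemma follows.
\end{proof}

The next principle, which appears in a similar form in~\cite{IZ}, will be used several times.

\begin{observation}\label{obs:chain}
Let $A_t \subset \Cc$ be compact sets depending upper semicontinuously on a point $t$ of a connected space. If each $A_t$ lies in $\Nc(X,r)$ for exactly one $X \in \Xc$, then $X$ does not depend on $t$.
\end{observation}

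Indeed, the sets $\{t : A_t \subset \Nc(X,r)\}$ form a disjoint open cover.

\section{Relatively hyperbolic spaces and groups}\label{sec:rh}

A complete geodesic space is \emph{tree-graded} with respect to a collection of closed geodesic subsets, called pieces, if
\begin{enumerate}
\item[(T1)] distinct pieces share at most one point, and
\item[(T2)] each non-trivial simple geodesic triangle lies in a piece.
\end{enumerate}
A path connected subset with more than one point and no cut point then lies in a piece~\cite[Lemma 2.15]{DS}. A geodesic space is \emph{relatively hyperbolic} with respect to $\Xc$ if its asymptotic cones, for a fixed non-principal ultrafilter, are tree-graded with respect to the ultralimits of sequences in $\Xc$. For a finitely generated group one applies this to a Cayley graph and the left cosets of the given subgroups.

\begin{theorem}\label{thm:rh}
Suppose that $(Z,\dist)$ is relatively hyperbolic with respect to $\Xc$.
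\begin{enumerate}
\item {\rm \cite[Lemma 4.15]{DS}} Geodesics with endpoints in $X \in \Xc$ stay uniformly close to $X$.
\item {\rm \cite[Corollary 5.8]{DS}} A quasi-isometrically embedded $\Rb^k$ with $k \geq 2$ lies in a neighborhood of a member. The size of the neighborhood depends only on the constants of the embedding.
\item {\rm \cite[Lemma 2.3 and Theorem 2.14]{S}} There are $c>0$ and retractions $\pi_X : Z \to X$ with $\dist(\pi_X(p),\pi_X(q)) \leq \dist(p,q)+c$, and $\diam \pi_X(Y) \leq c$ for $Y \in \Xc \setminus \{X\}$.
\end{enumerate}
\end{theorem}

\begin{observation}\label{obs:linear}
Suppose that for each $X \in \Xc$ there is a map $\pi_X:Z \to Z$ fixing $X$ pointwise, that these maps are uniformly coarsely Lipschitz, and that the sets $\pi_X(Y)$ with $Y \neq X$ are uniformly bounded. Then~\eqref{eqn:I} holds with $I(r)=O(r+1)$.
\end{observation}

Indeed, $\pi_X$ moves each point of $\Nc(X,r) \cap \Nc(Y,r)$ by $O(r+1)$, to a point within $O(r+1)$ of $\pi_X(Y)$.

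For a relatively hyperbolic group $\Gamma$, let $\dist_\Gamma$ be the word metric of a finite generating set. Let $\widehat{\Gamma}$ be the Cayley graph for the union of this set and the peripheral subgroups.

\begin{theorem}[{Osin~\cite[Theorem 3.26]{O}}]\label{thm:osin}
There is $\nu$ such that, in any geodesic triangle of $\widehat{\Gamma}$, each vertex on one side is within $\dist_\Gamma$-distance $\nu$ of a vertex on one of the other sides.
\end{theorem}

Finally, let $\Gamma$ act on a compact metrizable space $M$. It is a \emph{convergence group} if each sequence of distinct elements has a subsequence converging to a constant, locally uniformly off one point. A point $\xi$ is \emph{conical} if there are $\gamma_n \in \Gamma$ and $a \neq a'$ with $\gamma_n \xi \to a'$ and $\gamma_n \eta \to a$ for all $\eta \neq \xi$. It is \emph{bounded parabolic} if its stabilizer is infinite and acts properly and co-compactly on $M \setminus \{\xi\}$. No point is of both kinds~\cite{T}.

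\begin{theorem}[Yaman~\cite{Y}]\label{thm:yaman}
Suppose that $\Gamma$ is a convergence group on an infinite compact metrizable space $M$, and that each point is conical or bounded parabolic. Suppose also that the bounded parabolic points form finitely many orbits and have finitely generated stabilizers. Then $\Gamma$ is relatively hyperbolic with respect to the stabilizers of orbit representatives, and $M$ is its Bowditch boundary.
\end{theorem}

Here $M$ is the limit set of a non-elementary convergence group, so it is automatically perfect.

\section{Triangles and quadrilaterals}\label{sec:polygons}

Call $\Xc$ \emph{weakly isolated} if for each $s$ there is $r$ such that no $(r,r)$-disc lies in the $s$-neighborhoods of two distinct members. Such a disc has diameter $2r$, so strong isolation implies weak isolation.

For the rest of the section suppose that $\Xc$ is weakly isolated and coarsely contains the flat discs, with constant $D$. Then we can fix $\rho \leq L$ so that each $(\rho,L)$-disc lies in $\Nc(X,D)$ for exactly one $X \in \Xc$. Call a closed triangle \emph{wide} if it has an $L$-deep point.

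\begin{lemma}\label{lem:label}
For each wide triangle $\Delta$ there is a unique $X_\Delta \in \Xc$ whose $D$-neighborhood contains all the $(\rho,L)$-discs of $\Delta$. Being wide is an open condition on the vertices, and $X_\Delta$ is a locally constant function of them.
\end{lemma}

\begin{proof}
The second sentence follows from the first and Observation~\ref{obs:limits}. For the first, we must show that any two $L$-deep points determine the same member. Moving the vertices slightly into the relative interior of $\Delta$ keeps both points $L$-deep and does not change their discs. So we may assume $\Delta \subset \Cc$. By Observation~\ref{obs:chain}, it is enough to prove that the set of $L$-deep points is connected.

Work in an affine plane containing $\Omega \cap \Pi$, where $\Pi$ is the plane of $\Delta$. The closed $L$-neighborhoods of the sides in $\Omega \cap \Pi$ are three compact convex sets. By the Mayer--Vietoris sequence, the first \v{C}ech cohomology of their union $U$ has rank at most one. By Alexander duality, the complement of $U$ has at most one bounded component. Since $U$ contains the sides, the set $\Delta \setminus U$ of $L$-deep points is a union of bounded components. Hence it is connected.
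\end{proof}

Put $X_\Delta = \emptyset$ when $\Delta$ is not wide, and let $\delta = 3L+D+2$.

\begin{proposition}\label{prop:thin}
If $\Delta$ has its vertices in $\Cc$, then each side lies in the open $\delta$-neighborhood of the union of $X_\Delta$ and the other two sides.
\end{proposition}

\begin{proof}
We may assume that $\Delta$ is non-degenerate. Let $m$ be a point of the side $[x,y]$ at distance at least $\delta$ from the other sides, and let $\beta$ be a height function for $[x,y]$. The level set of $\beta$ through $m$ meets the plane of $\Delta$ in a line transverse to $[x,y]$. Follow this line into $\Delta$ for distance $2L+1$, to a point $p$. Then $p \in \Delta$, and $p$ has distance more than $L$ from the other two sides. For $q \in [x,y]$ we have
$$
\dist(m,q) = |\beta(p)-\beta(q)| \leq \dist(p,q),
$$
and so $2L+1 = \dist(p,m) \leq 2\dist(p,q)$. Thus $p$ is $L$-deep, and $\dist(m,X_\Delta) < 2L+1+D$.
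\end{proof}

Now suppose in addition that $\Xc$ is strongly isolated. We may take the function $I$ in~\eqref{eqn:I} to be non-decreasing with $I(s) \geq s$. Put $\kappa = I(\delta)+10\delta$.

\begin{proposition}\label{prop:quad}
Let $G,H \subset \Cc$ be compact segments with $\dist(G,H) \geq \kappa$. If the shadow of $H$ on $G$ has length at least $\kappa$, then there is $X \in \Xc$ such that $\Nc(X,\kappa)$ contains this shadow and meets $H$.
\end{proposition}

\begin{proof}
Let $[a,b]$ be the shadow, with $\beta(a)=0$ and $\beta(b)=h \geq \kappa$. Choose $[z,z'] \subset H$ with $\beta(z)=0$ and $\beta(z')=h$. Then $\beta=0$ on $[a,z]$ and $\beta=h$ on $[b,z']$. Let $X_1$ and $X_2$ be the sets $X_\Delta$ of the triangles $abz'$ and $azz'$. Define
$$
J = \{p \in [a,z'] : \delta \leq \beta(p) \leq h-\delta\},
$$
$$
J_1 = J \cap \Nc([a,b],\delta), \qquad J_2 = J \cap \Nc([z,z'],\delta).
$$
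By convexity, $J_1$ is an initial and $J_2$ is a terminal subsegment of $J$. They are disjoint and may be empty. Proposition~\ref{prop:thin} gives the following.
\begin{enumerate}[(i)]
\item $J \setminus J_i \subset \Nc(X_i,\delta)$ for $i=1,2$.
\item The points of $[a,b]$ with height in $[2\delta,h-2\delta]$ lie in $\Nc(X_1 \cup J_1,\delta)$. The points of $[z,z']$ with such heights lie in $\Nc(X_2 \cup J_2,\delta)$.
\end{enumerate}

If $X_1=X_2$, then $J \subset \Nc(X_1,\delta)$ by (i), and (ii) shows that $X=X_1$ works.

Suppose that $X_1 \neq X_2$. By (i), the segment $J \setminus (J_1 \cup J_2)$ has length at most $I(\delta)$. Since $J$ is longer than this, $J_1$ and $J_2$ are not both empty. Since $\dist(G,H) > I(\delta)+2\delta$, one of them is empty.

\emph{Case 1:} $J_1=\emptyset$. By (ii), $[a,b] \subset \Nc(X_1,3\delta)$. By (i), the non-empty set $J_2$ lies in $\Nc(X_1,\delta)$, so $H$ meets $\Nc(X_1,2\delta)$.

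\emph{Case 2:} $J_2=\emptyset$. By (ii), $H$ meets $\Nc(X_2,\delta)$. By (i), $J_1 \subset \Nc(X_2,\delta)$. The heights of $J_1$ include $[\delta,h-\delta-I(\delta))$, and each point of $J_1$ is within $2\delta$ of the point of $[a,b]$ with the same height. Hence $[a,b] \subset \Nc(X_2,I(\delta)+5\delta)$.
\end{proof}

\begin{corollary}\label{cor:contract}
Let $s \geq \kappa$, $X \in \Xc$, and let $G,H \subset \Cc$ be compact segments. If $G \subset \Nc(X,s)$ and $H$ misses $\Nc(X,2s)$, then the shadow of $H$ on $G$ has length at most $I(s)$.
\end{corollary}

\begin{proof}
Otherwise Proposition~\ref{prop:quad} gives $Y \in \Xc$ such that $\Nc(Y,\kappa)$ contains the shadow and meets $H$. The first property forces $Y=X$, and the second is then a contradiction.
\end{proof}

\section{Quasi-convexity of undistorted sets}\label{sec:qc}

\begin{proposition}\label{prop:qc}
Suppose that $\Xc$ satisfies condition (2) of Theorem~\ref{thm:nogroup}. Then there are a constant $\mu$ and a function $\ell$ such that, for all $X \in \Xc$:
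\begin{enumerate}
\item If $x,y \in X$, then $[x,y] \subset \Nc(X,\mu)$.
\item If $x,y \in \Nc(X,s)$, then each point of $[x,y]$ at distance at least $\ell(s)$ from both $x$ and $y$ lies in $\Nc(X,\mu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): Let $\lambda$ be the common constant in Definition~\ref{defn:relcc}(3). Suppose that $\dist(\cdot,X)$ attains its maximum $R$ on $[x,y]$ at $m$. We bound $R$, and may assume $R \geq 45\lambda\kappa$. Let $\beta$ be a height function for $[x,y]$ with $\beta(m)=0$. Let $G \subset [x,y]$ be the segment of length $R$ centered at $m$, so that $\dist(G,X) \geq R/2$.

If $\dist(x,m) \leq 3R$, put $x'=x$. Otherwise choose $x' \in X$ within $2R$ of the point of $[x,y]$ at height $-3R$. Define $y'$ in the same way on the other side. Then $\beta(x') \leq -R$, $\beta(y') \geq R$, and $\dist(x',y') \leq 10R$. Join $x'$ to $y'$ by a path in $\Nc(X,\lambda)$ of length at most $11\lambda R$. For any $t>0$ we can inscribe in this path a polygonal path with at most $11\lambda R/t+1$ edges, each of length at most $t$. The edges lie in $\Nc(X,\lambda+t)$ and their shadows cover $G$. We use two values of $t$.

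First take $t=R/4$. There are at most $45\lambda$ edges, all at distance at least $R/4-\lambda \geq \kappa$ from $G$. One of them has a shadow $G' \subset G$ of length at least $R/(45\lambda) \geq \kappa$. By Proposition~\ref{prop:quad}, $G' \subset \Nc(Y,\kappa)$ for some $Y \in \Xc$. Since $\dist(G,X) \geq \kappa$, we have $Y \neq X$.

Next take $t = 990\lambda^2 I(\kappa)$ and put $s_0=\lambda+t+2\kappa$. By Corollary~\ref{cor:contract}, an edge missing $\Nc(Y,2\kappa)$ has a shadow on $G'$ of length at most $I(\kappa)$. All remaining edges lie in $\Nc(X,s_0) \cap \Nc(Y,s_0)$, so the union of their shadows has diameter at most $I(s_0)$. Therefore
$$
\frac{R}{45\lambda} \leq \Big(\frac{11\lambda R}{t}+1\Big) I(\kappa) + I(s_0) = \frac{R}{90\lambda} + I(\kappa)+I(s_0).
$$
This bounds $R$. So there is $\sigma \geq \kappa$ with $[x,y] \subset \Nc(X,\sigma)$ for all $X \in \Xc$ and $x,y \in X$. Put $\mu=3\sigma$.

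(2): Put $\ell=\ell(s) = 4s+I(\sigma)+1$, and assume $\dist(x,y) \geq 2\ell$. Choose $x',y' \in X$ within $s$ of $x,y$, so that $\dist(x',y') \geq \ell$. Let $\beta$ be a height function for $[x',y']$ with $\beta(x')=0$. Let $p \in [x,y]$ have distance $\ell$ from $x$. Then $\beta(x) \leq s$ and
$$
\beta(p) \geq \dist(x',y')-s-\dist(p,y) \geq \ell-3s = s+I(\sigma)+1.
$$
So the shadow of $[x,p]$ on $[x',y']$ is longer than $I(\sigma)$. By Corollary~\ref{cor:contract}, $[x,p]$ contains a point of $\Nc(X,2\sigma)$. The same holds at the other end of $[x,y]$. By Proposition~\ref{prop:hilbert}(2), the segment between these two points lies in $\Nc(X,3\sigma)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:nogroup}}\label{sec:nogroup}

\noindent\textbf{(2) $\Rightarrow$ (1):} Fix an asymptotic cone of $\Cc$, and call the ultralimits of sequences in $\Xc$ pieces. They are closed, and they are geodesic by Proposition~\ref{prop:qc}(1).

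Suppose that the limits of $X_n$ and $Y_n$ share two points, represented by $x_n,y_n \in X_n$. The distances from $x_n$ and $y_n$ to $Y_n$ are $o(\dist(x_n,y_n))$. The function $\ell$ constructed above is affine, so $[x_n,y_n]$ has subsegments in $\Nc(X_n,\mu) \cap \Nc(Y_n,\mu)$ whose lengths tend to infinity along the ultrafilter. Hence $X_n=Y_n$ for almost all $n$. This proves (T1).

For (T2) we compare germs of geodesics, much as Hruska and Kleiner use spaces of directions in~\cite{HK}. Fix a point $m$ of the cone and a sequence $(m_n)$ representing it. For a sequence $z=(z_n)$ representing another point, let $g_z$ be the ultralimit of $[m_n,z_n]$. Write $z \approx z'$ if $g_z$ and $g_{z'}$ have non-trivial initial segments which coincide or lie in a common piece. By (T1) this is an equivalence relation.

\begin{lemma}\label{lem:germs}
If the points represented by $z$ and $z'$ are joined by a path avoiding $m$, then $z \approx z'$.
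\end{lemma}

\begin{proof}
After subdividing the path, we may assume that the ultralimit of $[z_n,z'_n]$ avoids $m$. Let $\Delta_n$ be the triangle $m_nz_nz'_n$. The part of $[m_n,z_n]$ in $\Nc([m_n,z'_n],\delta)$ is an initial segment, and the same holds with $z$ and $z'$ exchanged. If one of these two initial segments has a non-trivial ultralimit, then $g_z$ and $g_{z'}$ coincide near $m$. Otherwise Proposition~\ref{prop:thin} shows that, near $m$, both lie in the ultralimit of $X_{\Delta_n}$.
\end{proof}

Let $\alpha$ be a simple loop in the cone, and choose a representing sequence for each of its points. For distinct $x,y \in \alpha$, let $g$ be the ultralimit of $[x_n,y_n]$. Let $m$ be an interior point of $g$, represented by $m_n \in [x_n,y_n]$. One of the two arcs of $\alpha$ from $x$ to $y$ avoids $m$. By Lemma~\ref{lem:germs}, a neighborhood of $m$ in $g$ lies in a piece. By (T1) and connectedness, all of $g$ lies in one piece $Y_{xy}$.

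Now fix $x$. Since $\alpha \setminus \{x\}$ is path connected, Lemma~\ref{lem:germs} at $m=x$ and (T1) show that $Y_{xy}$ does not depend on $y$. This piece contains $\alpha$, which proves (T2).

\medskip

\noindent\textbf{(1) $\Rightarrow$ (2):} By Theorem~\ref{thm:rh} and Observation~\ref{obs:linear}, the members are uniformly undistorted and~\eqref{eqn:I} holds with $I(r)=O(r+1)$. Fix $\epsilon>0$ with $I(\epsilon\rho)<2\rho$ for all large $\rho$.

We claim that, for large $\rho$, each $(\rho,L(\rho))$-disc lies in $\Nc(X,\epsilon\rho)$ for some $X \in \Xc$. Otherwise take counterexamples with $\rho_n \to \infty$, and rescale by $\rho_n$ at their centers. By Lemma~\ref{lem:benzecri}, their ultralimit is a ball of $E$. It has no cut point, so it lies in the ultralimit of some sequence $X_n$. But the $n$th disc has a point at distance at least $\epsilon\rho_n$ from $X_n$, a contradiction.

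Fix such a $\rho$ and put $D=\epsilon\rho$. The member $X$ in the claim is unique by the choice of $\epsilon$. Every point of an $(r,L(\rho)+r)$-disc is $L(\rho)$-deep. So Observation~\ref{obs:chain} places the whole disc in one set $\Nc(X,D)$. \qed

\section{Uniformity for relatively co-compact actions}\label{sec:uniform}

From now on $\Gamma$ acts co-compactly on $\Cc$ relative to $\Xc$. Fix $p_0 \in \Cc$, put $\Oc = \Gamma(p_0)$, and choose $r_0$ so that $\Bb(p_0,r_0)$ contains the set $K$ of Definition~\ref{defn:relcc}.

\begin{lemma}\label{lem:basic}\
\begin{enumerate}
\item If $p \in \Cc$ and $\dist(p,\Oc)>r+r_0$, then $\Cc \cap \Bb(p,r)$ lies in one member of $\Xc$ and misses the others.
\item $\Gamma$ has finitely many orbits in $\Xc$.
\item Fix $r>0$. For $X,Y \in \Xc$, possibly equal, the set
$$\{\gamma \in \Gamma : \gamma p_0 \in \Nc(X,r) \cap \Nc(Y,r)\}$$
is a finite union of right cosets of $\Gamma_X \cap \Gamma_Y$. It is non-empty for only finitely many orbits of pairs $(X,Y)$.
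\item $\Xc$ is almost malnormal if and only if it is strongly isolated.
\end{enumerate}
\end{lemma}

\begin{proof}
The set in (1) is connected and misses $\Gamma \cdot K$. For (2), follow a shortest segment from a point of $X$ to $\Oc$. It stays in $X$ as long as its distance to $\Oc$ exceeds $r_0$. So some translate of $X$ meets $\Bb(p_0,r_0+1)$, and local finiteness applies.

For $\gamma$ as in (3), both $\gamma^{-1}X$ and $\gamma^{-1}Y$ meet $\Bb(p_0,r)$. There are finitely many such pairs, and the pair determines the coset $(\Gamma_X \cap \Gamma_Y)\gamma$.

If $X \neq Y$, then (1) shows that $\Nc(X,r) \cap \Nc(Y,r)$ lies within $r+r_0$ of $\Oc$. So (3), applied with $2r+r_0$, shows that almost malnormality implies strong isolation. Conversely, $\Gamma_X \cap \Gamma_Y$ preserves this intersection, which is non-empty for large $r$. If the intersection is bounded, then the group is finite.
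\end{proof}

The next result allows an increasing sequence of collections, for use in Corollary~\ref{cor:cc}.

\begin{proposition}\label{prop:uniform}
Let $\Xc=\Xc_1 \subset \Xc_2 \subset \cdots$ be $\Gamma$-invariant, weakly isolated collections. Suppose that each properly embedded triangle in $\Cc$ lies in a bounded neighborhood of a member of $\bigcup_j \Xc_j$. Then there is $k$ such that each of these triangles lies in $\Nc(X,k)$ for some $X \in \Xc_k$. Moreover, $\Xc_k$ coarsely contains the flat discs.
\end{proposition}

\begin{proof}
For $j \geq 1$ choose $r_j$ so that no $(r_j,r_j)$-disc lies in the $j$-neighborhoods of two members of $\Xc_j$. Call a point $p$ of a properly embedded triangle $S \subset \Cc$ \emph{$j$-good} if
$$
S \cap \Bb(p,r_j) \subset \Nc(X,j) \quad \text{for some } X \in \Xc_j,
$$
and \emph{$j$-bad} otherwise. By Observation~\ref{obs:chain}, a connected set of $j$-good points of $S$ lies in a single $\Nc(X,j)$. Applying this to $S \cap \Bb(p,r_{j+1})$ gives:
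\begin{equation}\label{eqn:nested}
\text{each $(j+1)$-bad point of $S$ is within $r_{j+1}$ of a $j$-bad point of $S$.}
\end{equation}

Suppose that for every $k$ some triangle $S_k$ has a $k$-bad point. By~\eqref{eqn:nested}, there are $j$-bad points $p_{k,j} \in S_k$ for $1 \leq j \leq k$, with $\dist(p_{k,j},p_{k,j+1}) \leq r_{j+1}$. Lemma~\ref{lem:basic}(1) gives $\dist(p_{k,1},\Oc) \leq r_1+r_0$. After translating by $\Gamma$, the sequence $(p_{k,j})_k$ is therefore bounded for each $j$. Along a diagonal subsequence, $S_k$ converges to a properly embedded triangle $S \subset \Cc$ and $p_{k,j} \to q_j \in S$ for all $j$. By Observation~\ref{obs:limits}(1), each $q_j$ is $j$-bad. But the hypothesis implies that all points of $S$ are $j$-good when $j$ is large. This is a contradiction.

So for some $k$ there are no $k$-bad points, and the first assertion follows.

For the second, fix $r$. Suppose that for all $n \geq r$ some $(r,n)$-disc lies in no $\Nc(X,k)$ with $X \in \Xc_k$. By Lemma~\ref{lem:basic}(1), we may translate these discs so that their centers stay bounded. By Observation~\ref{obs:limits}(3), a subsequence of the ambient triangles converges to the closure of a properly embedded triangle. That triangle lies in some $\Nc(X,k)$, which contradicts Observation~\ref{obs:limits}(1).
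\end{proof}

\section{The boundary quotient}\label{sec:boundary}

\begin{proposition}\label{prop:boundary}
In the setting of Theorem~\ref{thm:main}, suppose that $\Xc$ satisfies condition (2) of Theorem~\ref{thm:nogroup}. Then $\Gamma$ is relatively hyperbolic with respect to $\Pc$, and parts (b) and (c) of Theorem~\ref{thm:main} hold.
\end{proposition}

For the rest of the section assume these hypotheses. Let $\delta$ and $\mu$ be as in Propositions~\ref{prop:thin} and~\ref{prop:qc}.

\begin{lemma}\label{lem:rays}
For $p \in \Cc$, $x \in \partiali \Cc$, and $X \in \Xc$, the following are equivalent:
\begin{enumerate}
\item $x \in \Lambda_X$.
\item $[p,x)$ lies in a bounded neighborhood of $X$.
\item A subray of $[p,x)$ lies in $\Nc(X,\mu)$.
\end{enumerate}
A line in $\Cc$ with both ends in $\Lambda_X$ lies in $\Nc(X,\mu)$. The sets $\Lambda_X$ are non-empty and pairwise disjoint.
\end{lemma}

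\begin{proof}
If $q \in X$ and $x' \in \partiali X$, then $[q,x')$ is a limit of segments with endpoints in $X$, so it stays within $\mu$ of $X$. Thus (1) implies (2), by Proposition~\ref{prop:hilbert}(2). Proposition~\ref{prop:qc}(2) shows that (2) implies (3) and gives the statement about lines. Proposition~\ref{prop:hilbert}(1) shows that (3) implies (1). The sets $\Lambda_X$ are disjoint by (3) and strong isolation. They are non-empty because $\Gamma_X$ is infinite.
\end{proof}

\begin{lemma}\label{lem:segments}
If $[x,y] \subset \partiali \Cc$, then either $x$ and $y$ lie in one open face $F$ and $\dist_F(x,y) \leq \delta$, or $x,y \in \Lambda_X$ for some $X$. In particular, $x \sim y$.
\end{lemma}

\begin{proof}
Suppose that the first alternative fails. By Proposition~\ref{prop:hilbert}(1), each of $[p_0,x)$ and $[p_0,y)$ has a subray at distance at least $\delta$ from the other ray. Let $A$ be the union of these two subrays. Take $x_n \to x$ and $y_n \to y$ along the rays, and let $\Delta_n$ be the triangle $p_0x_ny_n$. The sides $[x_n,y_n]$ leave every compact set. By Proposition~\ref{prop:thin}, each compact subset of $A$ lies in $\Nc(X_{\Delta_n},\delta)$ for large $n$. By strong isolation, $X_{\Delta_n}$ is eventually equal to one member $X$. Then $A \subset \Nc(X,\delta)$, and so $x,y \in \Lambda_X$.
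\end{proof}

These two lemmas and Proposition~\ref{prop:hilbert}(1) prove part (c).

If $\Xc$ is empty, then the action is co-compact and $\Cc$ contains no properly embedded triangle. The remaining assertions are then the word hyperbolic case of~\cite{IZ}. If $\Xc=\{X\}$, then $\Pc=\{\Gamma\}$ and $\Cc$ lies in a bounded neighborhood of $X$, so both boundaries are points. In all other cases $\Xc$ is infinite, by almost malnormality. So we may assume that $M=\qcc$ is infinite.

\begin{lemma}\label{lem:convergence}
The space $M$ is compact and metrizable, and each $\Lambda_X$ is closed. If $\gamma_np_0 \to a \in \partiali\Cc$ and $\gamma_n^{-1}p_0 \to b$, then $\gamma_n \to [a]$ locally uniformly on $M \setminus \{[b]\}$. In particular, $\Gamma$ is a convergence group on $M$.
\end{lemma}

\begin{proof}
For the first sentence it suffices to show that $\sim$ is closed. Let $x_n \sim y_n$, $x_n \to x$, and $y_n \to y$. By Lemma~\ref{lem:segments} we may assume that $(x,y)$ is a line in $\Omega$. Then so is $(x_n,y_n)$ for large $n$, and it lies in some $\Nc(X_n,\mu)$. By local finiteness, $X_n=X$ along a subsequence. So $(x,y)$ stays within $\mu$ of $X$, and $x,y \in \Lambda_X$.

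Now let $z_n \to z$ in $\partiali \Cc$ with $z \not\sim b$, and suppose that $\gamma_nz_n \to w$. Since $(b,z) \subset \Omega$, there is a bounded sequence $q_n \in [\gamma_n^{-1}p_0,z_n)$. The points $\gamma_nq_n$ lie on $[p_0,\gamma_nz_n)$ at bounded distance from $\gamma_np_0$. Hence they converge to $w$, and $w \in F_\Omega(a)$.
\end{proof}

\begin{lemma}
If $x \in \partiali \Cc$ lies in no $\Lambda_X$, then $[x]$ is conical.
\end{lemma}

\begin{proof}
Put $r=I(\mu)+1$. For $q \in [p_0,x)$, let $J_q \subset [q,x)$ be the initial segment of length $r$. It lies in $\Nc(X,\mu)$ for at most one $X$. By Observation~\ref{obs:chain} and Lemma~\ref{lem:rays}, there are $q_n \to x$ such that $J_{q_n}$ lies in no such neighborhood. By Lemma~\ref{lem:basic}(1), there are $\gamma_n \in \Gamma$ with $\gamma_nq_n$ bounded.

Pass to a subsequence so that $\gamma_nq_n$ converges, $\gamma_np_0 \to a$, $\gamma_nx \to a'$, and $\gamma_n^{-1}p_0 \to b$. Then $b \in F_\Omega(x)$. The line $(a,a') \subset \Cc$ contains the limit of $\gamma_nJ_{q_n}$, so it lies in none of the open sets $\Nc(X,\mu)$. Thus $a \not\sim a'$, and Lemma~\ref{lem:convergence} shows that $[x]$ is conical.
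\end{proof}

\begin{lemma}
The point $\xi \in M$ defined by $\Lambda_X$ is bounded parabolic, with stabilizer $\Gamma_X$.
\end{lemma}

\begin{proof}
The stabilizer is $\Gamma_X$ because the sets $\Lambda_Y$ are disjoint. The orbit $\Gamma_X(p_0)$ accumulates only in $\Lambda_X$. So $\Gamma_X$ acts properly on $M \setminus \{\xi\}$, by Lemma~\ref{lem:convergence}.

Let $Z = \{q \in \Cc : \dist(q,X)=\mu\}$. For $q \in Z$, the set $\Cc\cap\Bb(q,\mu+1)$ meets $X$ but does not lie in $X$. So parts (1) and (3) of Lemma~\ref{lem:basic} give a compact set $Z_0$ with $Z = \Gamma_X \cdot Z_0$. The set
$$
W = \{y \in \partiali \Cc : [x,y] \cap Z_0 \neq \emptyset \text{ for some } x \in \Lambda_X\}
$$
is compact, and it misses $\Lambda_X$ by Lemma~\ref{lem:rays}. If $x \in \Lambda_X$ and $y \in \partiali \Cc \setminus \Lambda_X$, then $(x,y) \subset \Cc$. On this line $\dist(\cdot,X)$ is less than $\mu$ near $x$ and is unbounded near $y$, so the line meets $Z$. Hence $\Gamma_X \cdot W = \partiali \Cc \setminus \Lambda_X$.
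\end{proof}

Theorem~\ref{thm:yaman} now completes the proof of Proposition~\ref{prop:boundary}.

\section{From the group to the convex set}\label{sec:converse}

\begin{proposition}\label{prop:converse}
In Theorem~\ref{thm:main}, condition (1) implies condition (2).
\end{proposition}

For the rest of the section assume (1). Let $X_1,\dots,X_m$ be the chosen orbit representatives. To $X=gX_j$ associate the peripheral coset $A_X = g\Gamma_{X_j}$. Then $A_X(p_0)$ lies uniformly close to $X$. Note also that the orbit map $(\Gamma,\dist_\Gamma) \to \Cc$ is Lipschitz.

Call $p \in \Cc$ \emph{thick} if $\dist(p,\Oc) \leq r_0+2$, and \emph{thin} otherwise. A thin point $p$ lies in exactly one member $X_p$, and $X_p$ contains $\Cc \cap \Bb(p,1)$. For thick $p$ choose $\gamma_p \in \Gamma$ with $\dist(p,\gamma_pp_0) \leq r_0+2$. For thin $p$ let $\gamma_p$ be any element of $A_{X_p}$. By Lemma~\ref{lem:basic}(3),
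\begin{equation}\label{eqn:coset}
\dist_\Gamma(\gamma_p,A_X) = O(1) \quad \text{whenever } p \in X.
\end{equation}
Here and below, the implied constants do not depend on these choices.

\begin{lemma}\label{lem:retract}
Each $X \in \Xc$ is undistorted, and~\eqref{eqn:I} holds with $I(r)=O(r+1)$.
\end{lemma}

\begin{proof}
Let $\pi : \Gamma \to A_X$ be the retraction of Theorem~\ref{thm:rh}(3). Define $\phi : \Cc \to \Cc$ by $\phi(p)=p$ for $p \in X$ and $\phi(p)=\pi(\gamma_p)p_0$ otherwise. Its image is uniformly close to $X$. By~\eqref{eqn:coset}, $\phi(p)$ is uniformly close to $\pi(\gamma_p)p_0$ unless $p$ is a thin point of $X$. A member $Y \neq X$ contains no such point. So $\phi(Y)$ is uniformly close to $\pi(A_Y)p_0$, and it has uniformly bounded diameter.

If $\dist(p,q) \leq 1$, then either $p$ and $q$ are both thick, so that $\dist_\Gamma(\gamma_p,\gamma_q)=O(1)$, or they lie in a common member. In both cases $\dist(\phi(p),\phi(q))=O(1)$. Thus $\phi$ is uniformly coarsely Lipschitz, and Observation~\ref{obs:linear} applies.

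Given $x,y \in X$, subdivide $[x,y]$ into $\lceil \dist(x,y) \rceil$ equal steps, apply $\phi$ to the subdivision points, and join successive images by segments. The resulting path shows that $X$ is undistorted.
\end{proof}

Fix a properly embedded triangle $S \subset \Cc$.

\begin{lemma}\label{lem:log}
There is $c>0$ such that any $x,y \in S$ with $\dist(x,y)=n \geq c$ lie in $\Nc(Y,c\log n)$ for a common $Y \in \Xc$.
\end{lemma}

\begin{proof}
Since $S$ is a normed plane, it contains two paths $\alpha_1,\alpha_2$ from $x$ to $y$ of length $O(n)$ with the following property: a point within $r$ of both paths is within $O(r)$ of $\{x,y\}$. For example, take the two halves of the boundary of a square with diagonal $xy$, for an auxiliary Euclidean structure.

Subdivide $\alpha_i$ into $O(n)$ steps of length at most one, and list $x$, the thick subdivision points, and $y$, in order. Two consecutive entries $p,q$ are either thick and within distance one, or lie in a common member. Using~\eqref{eqn:coset} in the second case, we can join $\gamma_p$ to $\gamma_q$ by boundedly many edges of $\widehat{\Gamma}$, through vertices at bounded $\dist_\Gamma$-distance from $\{\gamma_p,\gamma_q\}$. This gives a path in $\widehat{\Gamma}$ from $\gamma_x$ to $\gamma_y$ with $O(n)$ edges. The orbit map sends its vertices uniformly close to $\alpha_i \cup \{\gamma_xp_0,\gamma_yp_0\}$.

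Let $v$ be a vertex of a geodesic of $\widehat{\Gamma}$ from $\gamma_x$ to $\gamma_y$. By repeated bisection and Theorem~\ref{thm:osin}, $v$ is within $\dist_\Gamma$-distance $O(\log n)$ of a vertex of each of the two paths just constructed. Therefore $vp_0$ is within $O(\log n)$ of $Q_x \cup Q_y$, where
$$
Q_x=\{x,\gamma_xp_0\}, \qquad Q_y=\{y,\gamma_yp_0\}.
$$

We now use the freedom in choosing $\gamma_x$ and $\gamma_y$, and the fact that the cosets are infinite. If $x$ is thin, choose $\gamma_x$ with $\dist(\gamma_xp_0,y) > I(2n)+n$. Put $s=2n+\dist(x,\gamma_xp_0)$. If $y$ is thin, then choose $\gamma_y$ with $\dist(\gamma_yp_0,Q_x) > I(s)+n$. In all cases $\dist(Q_x,Q_y) \geq n-O(1)$.

Some edge of the geodesic passes from a vertex near $Q_x$ to a vertex near $Q_y$. For large $n$ it cannot be labelled by one of the finitely many generators, so its ends lie in a coset $A_Y$. Hence there are $x' \in Q_x$ and $y' \in Q_y$ within $O(\log n)$ of $Y$.

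If $y$ is thin and $y' \neq y$, then $x'$ and $y'$ lie in $\Nc(Y,s) \cap \Nc(X_y,s)$ and are more than $I(s)$ apart. This forces $Y=X_y$, and so $y \in Y$. In the other cases $\dist(y,y')=O(1)$. Thus always $\dist(y,Y)=O(\log n)$. Similarly, if $x$ is thin and $x' \neq x$, then $x',y \in \Nc(Y,2n) \cap \Nc(X_x,2n)$, which forces $Y=X_x$. Thus $\dist(x,Y)=O(\log n)$ as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
By Lemmas~\ref{lem:retract} and~\ref{lem:basic}(4), $\Xc$ is almost malnormal and its members are undistorted. Since $I$ grows at most linearly, we can fix $n \geq c$ with $I(c\log n)<n$. Then the member $Y$ in Lemma~\ref{lem:log} is unique. The pairs of points at distance $n$ in a normed plane form a connected space. By Observation~\ref{obs:chain}, $Y$ is the same for all pairs. Hence $S \subset \Nc(Y,c\log n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

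\noindent\textbf{(1) $\Rightarrow$ (2):} This is Proposition~\ref{prop:converse}.

\medskip

\noindent\textbf{(3) $\Rightarrow$ (2):} This follows from Theorem~\ref{thm:rh}, Observation~\ref{obs:linear}, and Lemma~\ref{lem:basic}(4).

\medskip

\noindent\textbf{(2) $\Rightarrow$ (1) and (3):} By Lemma~\ref{lem:basic}, $\Xc$ is strongly isolated and has finitely many orbits. In particular, its members are undistorted with a common constant. Proposition~\ref{prop:uniform}, with $\Xc_j=\Xc$ for all $j$, shows that $\Xc$ coarsely contains the flat discs. Now Theorem~\ref{thm:nogroup} gives (3), and Proposition~\ref{prop:boundary} gives (1).

\medskip

\noindent\textbf{The ``moreover'' parts:} Parts (b) and (c) are in Proposition~\ref{prop:boundary}. For (a), Propositions~\ref{prop:hilbert}(2) and~\ref{prop:qc}(1) show that a segment with endpoints in $\Nc(X,s)$ lies in $\Nc(X,s+\mu)$. By induction and Carath\'eodory's theorem, the convex hull of $X$ lies in $\Nc(X,d\mu)$. Properly embedded simplices are isometric to normed spaces determined by their dimension~\cite{dlH}, so Theorem~\ref{thm:rh}(2) applies to them with a uniform constant. The linear bound on $I$ is in Lemma~\ref{lem:retract}. \qed

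\section{The co-compact case}\label{sec:cc}

In this section $(\Omega,\Cc,\Gamma)$ is a naive convex co-compact triple.

\subsection{Proof of Corollary~\ref{cor:cc}}

The orbit map $\Gamma \to \Cc$ is a quasi-isometry. Peripheral subgroups are undistorted and form an almost malnormal family~\cite{DS,O}. So necessity follows from Theorem~\ref{thm:rh}(2), applied to a Cayley graph.

Conversely, suppose that $\Pc$ satisfies (1) and (2). Its members are distinct finitely generated subgroups, so we can list them as $P_1,P_2,\dots$. Put
$$
\Xc_j = \{gP_i(p_0) : g \in \Gamma,\ i \leq j\}.
$$
Each $\Xc_j$ is locally finite and consists of undistorted sets. If $gP_i(p_0)=P_l(p_0)$, then $gP_ig^{-1}$ lies in finitely many right cosets of $P_l$, since the stabilizer of $p_0$ is finite. Almost malnormality then gives $i=l$ and $g \in P_i$. So the sets $P_i(p_0)$ lie in distinct orbits and have stabilizers $P_i$, and each $\Xc_j$ is almost malnormal.

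If $\Pc$ is finite, Theorem~\ref{thm:main} applies directly. In general each $\Xc_j$ is strongly isolated by Lemma~\ref{lem:basic}(4). So Proposition~\ref{prop:uniform} provides $k$ such that Theorem~\ref{thm:main} applies to $\Xc_k$. \qed

\subsection{Proof of Theorem~\ref{thm:discrete}}

Let $\Xc$ be as in the theorem. We first check that it is weakly isolated. If not, then for some $s$ there are $(n,n)$-discs in $\Nc(X_n,s) \cap \Nc(Y_n,s)$ with $X_n \neq Y_n$. Translate their centers into a compact set. By local finiteness we may assume that $X_n$ and $Y_n$ are constant. Observation~\ref{obs:limits}(3) then produces a properly embedded triangle within $s$ of two members, a contradiction.

By Proposition~\ref{prop:uniform}, $\Xc$ coarsely contains the flat discs, so Lemma~\ref{lem:label} is available. Call a pair $\{x,y\}$ an \emph{edge} if $[x,y] \subset \partiali \Cc$ and $F_\Omega(x) \neq F_\Omega(y)$.

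\begin{lemma}
If $\{x,y\}$ is an edge, $z \in \overline{\Cc}$, and the triangle $\Delta=xyz$ meets $\Omega$, then $\Delta$ is wide.
\end{lemma}

\begin{proof}
Let $F$ be the open face containing $(x,y)$. Then $z \notin F$, and at most one of $x,y$ lies in $F$. So there is $w \in (x,y)$ such that no vertex of $\Delta$ lies in $F$ within distance $L$ of $w$. Let $p_n \to w$ in the relative interior of $\Delta$, which lies in $\Omega$.

Suppose that no $p_n$ is $L$-deep. Along a subsequence, $p_n$ is within $L$ of a point $q_n \in \Omega$ on one fixed side, and $q_n \to q$. By Proposition~\ref{prop:hilbert}(1), $q \in F$ and $\dist_F(q,w) \leq L$. A side that meets $\Omega$ can meet $\partial\Omega$ only at its ends, so $q$ is a vertex. This contradicts the choice of $w$.
\end{proof}

For a given edge, the set of points $z$ as in the lemma lies between $\Cc$ and $\overline{\Cc}$, so it is connected. By Lemma~\ref{lem:label}, the member $X(x,y) := X_{\Delta}$ does not depend on $z$, and it is a locally constant function of the edge.

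\begin{lemma}\label{lem:edges}
$X(x,y)$ depends only on $F_\Omega(x)$.
\end{lemma}

\begin{proof}
Moving $x$ within the convex set $F_\Omega(x) \cap \partiali \Cc$ keeps $\{x,y\}$ an edge, by Proposition~\ref{prop:hilbert}(2). So it suffices to compare two edges $\{x,y\}$ and $\{x,z\}$. If the triangle $\Delta=xyz$ meets $\Omega$, then $X(x,y)=X_\Delta=X(x,z)$.

Suppose that $\Delta \subset \partial\Omega$. If $[y,z]$ misses $F_\Omega(x)$, then the pairs $\{x,u\}$ with $u \in [y,z]$ form a path of edges, and we are done. Otherwise choose $w \in (y,z) \cap F_\Omega(x)$. Then $(y,z) \subset F_\Omega(x)$, and hence $F_\Omega(y) \neq F_\Omega(z)$. The pairs $\{u,y\}$ with $u \in [x,w] \cup [w,z]$ form a path of edges, so $X(x,y)=X(z,y)$. By symmetry, $X(x,z)=X(y,z)$ as well.
\end{proof}

Suppose that $X,Y \in \Xc$ and that $\Gamma_X \cap \Gamma_Y$ is infinite. By Proposition~\ref{prop:hilbert}(1), there are $x \in \partiali X$ and $y \in \partiali Y$ in the same open face. Since $X$ and $Y$ have no isolated faces, there are edges $\{x,x'\} \subset \partiali X$ and $\{y,y'\} \subset \partiali Y$. Taking the third vertex in $X$ shows that $X(x,x')=X$, and likewise $X(y,y')=Y$. Lemma~\ref{lem:edges} gives $X=Y$.

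So $\Xc$ is almost malnormal. By Lemma~\ref{lem:basic}(3), each $\Gamma_X$ acts co-compactly on the unbounded convex set $X$, so it is infinite and finitely generated. Convex sets are undistorted. Theorem~\ref{thm:main}(a) now shows that $\Xc$ is a peripheral family. \qed

\begin{thebibliography}{CLT15}

\bibitem[Ben03]{B} Y. Benoist, \emph{Convexes hyperboliques et fonctions quasisym\'etriques}, Publ. Math. Inst. Hautes \'Etudes Sci. 97 (2003), 181--237.

\bibitem[Bz60]{Bz} J.-P. Benz\'ecri, \emph{Sur les vari\'et\'es localement affines et localement projectives}, Bull. Soc. Math. France 88 (1960), 229--332.

\bibitem[BV23]{BV} P.-L. Blayac and G. Viaggi, \emph{Divisible convex sets with properly embedded cones}, arXiv:2302.07177.

\bibitem[Cho25]{Choi} S. Choi, \emph{Real projective orbifolds with ends and their deformation theory}, arXiv:2503.00438.

\bibitem[CLT15]{CLT} D. Cooper, D. Long, and S. Tillmann, \emph{On convex projective manifolds and cusps}, Adv. Math. 277 (2015), 181--251.

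\bibitem[dlH93]{dlH} P. de la Harpe, \emph{On Hilbert's metric for simplices}, Geometric group theory, Vol. 1, London Math. Soc. Lecture Note Ser. 181, 1993, 97--119.

\bibitem[DS05]{DS} C. Dru\c{t}u and M. Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, Topology 44 (2005), 959--1058.

\bibitem[Gen17]{G} A. Genevois, \emph{Algebraic characterisation of relatively hyperbolic special groups}, arXiv:1709.01258.

\bibitem[Hru04]{H} G. C. Hruska, \emph{Nonpositively curved 2-complexes with isolated flats}, Geom. Topol. 8 (2004), 205--275.

\bibitem[HK05]{HK} G. C. Hruska and B. Kleiner, \emph{Hadamard spaces with isolated flats}, with an appendix by the authors and M. Hindawi, Geom. Topol. 9 (2005), 1501--1538; erratum, Geom. Topol. 13 (2009), 699--707.

\bibitem[IZ19]{IZab} M. Islam and A. Zimmer, \emph{Convex co-compact actions of relatively hyperbolic groups}, arXiv:1910.08885.

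\bibitem[IZ22]{IZ} M. Islam and A. Zimmer, \emph{The structure of relatively hyperbolic groups in convex real projective geometry}, arXiv:2203.16596.

\bibitem[Osi06]{O} D. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006), no. 843.

\bibitem[Sis13]{S} A. Sisto, \emph{Projections and relative hyperbolicity}, Enseign. Math. 59 (2013), 165--181.

\bibitem[Tuk98]{T} P. Tukia, \emph{Conical limit points and uniform convergence groups}, J. Reine Angew. Math. 501 (1998), 71--98.

\bibitem[Wei20]{W} T. Weisman, \emph{Dynamical properties of convex cocompact actions in projective space}, arXiv:2009.10994.

\bibitem[Yam04]{Y} A. Yaman, \emph{A topological characterisation of relatively hyperbolic groups}, J. Reine Angew. Math. 566 (2004), 41--89.

\end{thebibliography}

\end{document}
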